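\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\di}{\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\innerp}[2]{\langle #1,#2\rangle}
\newcommand{\mmr}{\mathsf R^*}
\newcommand{\mred}{\mathsf{Red}}
\newcommand{\kl}{\mathrm{KL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Gaussian minimax regret and metric complexity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
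\maketitle

\begin{abstract}
We give a short, self-contained proof of Mourtada's characterization of the Gaussian minimax regret (the logarithm of the Wills functional) by local Gaussian widths and global covering numbers.
The lower bound, which takes up most of the original argument, follows from one application of Jensen's inequality and one of the Cauchy--Schwarz inequality, at a radius determined by the regret itself.
The upper bound requires no convex geometry.
The ratio between the two bounds improves from $600$ to $15$.
We also recover the characterization of the minimax redundancy, and prove the comparison inequality for the Wills functional by translating Voronoi cells.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is concerned with the cost of universal coding over a subset of the Gaussian sequence model.
Mourtada~\cite{Mou} determined this cost up to universal constants, for arbitrary subsets.
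Our purpose is to give a simpler proof of his theorem, from first principles.

\paragraph{Gaussian setting and minimax regret.}
For $\theta\in\R^n$, let $p_\theta(y)=(2\pi)^{-n/2}e^{-\norm{y-\theta}^2/2}$.
A forecaster chooses a probability density $q$ on $\R^n$ and pays $-\log q(y)$ on the data $y$.
Its performance is compared with that of the best $p_\theta$ with $\theta$ in a nonempty set $A\subset\R^n$.
The best guarantee available for all data is the \emph{minimax regret}
\[
  \mmr(A)=\inf_q\,\sup_{y\in\R^n}\,\sup_{\theta\in A}\,\log\frac{p_\theta(y)}{q(y)}\, .
\]
Two parameters govern this quantity.
The \emph{covering number} $N(A,r)$ is the least number of closed balls $B(\theta,r)$, with $\theta\in A$, whose union contains $A$.
The \emph{local Gaussian width} is
\[
  w_A(r)=\sup_{\theta\in A}w\big(A\cap B(\theta,r)\big)\, ,
  \qquad\text{where}\quad w(A)=\E\sup_{\theta\in A}\innerp{\theta}{X}\, ,\quad X\sim\mathcal N(0,I_n)\, .
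\]

\paragraph{Summary of contributions.}
The main theorem of~\cite{Mou} is the following, with $600$ in place of $15$.
We prove it together with its formulation in terms of fixed points.

\begin{theorem}[see Theorem~\ref{thm:regret}]
\label{thm:intro}
For every nonempty $A\subset\R^n$,
\[
  \frac1{15}\inf_{r>0}\big\{w_A(r)+\log N(A,r)\big\}
  \leq\mmr(A)\leq
  \inf_{r>0}\big\{w_A(r)+\log N(A,r)\big\}\, .
\]
\end{theorem}

The main simplification is in the lower bound.
The functions $\sqrt{p_\theta}$ are unit vectors in $L^2$, and are nearly orthogonal when their parameters are far apart.
They all lie below a single function of squared norm $e^{\mmr(A)}$.
By the Cauchy--Schwarz inequality, any $\theta_1,\dots,\theta_N\in A$ therefore satisfy
\begin{equation}
  \label{eq:key}
  N^2\leq e^{\mmr(A)}\sum_{i,j=1}^N e^{-\norm{\theta_i-\theta_j}^2/8}\, .
\end{equation}
Since~\eqref{eq:key} is an equality when the regret vanishes, it is informative for small sets as well as large ones.
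It gives $\log N(A,r)\leq r^2/12$ as soon as $r^2>24\,\mmr(A)$, and the lower bound follows by evaluating both parameters at this one radius.

This step replaces~\cite[Section~8.3]{Mou}.
There, the regret is bounded below by the redundancy and then by a mutual information.
The latter is estimated on a subsampled packing through Gaussian tail bounds, and small sets are treated separately through Pinsker's inequality.
None of this is needed here, nor is the lemma on fixed points of~\cite[Section~8.1]{Mou}.

For the upper bound we keep the covering argument of~\cite{Mou}.
It rests on McMullen's inequality $\mmr(A)\leq w(A)$, which we prove by differentiating along the heat flow.
Steiner's formula and the Alexandrov--Fenchel and Pr\'ekopa--Leindler inequalities are thus avoided.

We also give short proofs of the two companion results of~\cite[Section~4]{Mou}: the characterization of the minimax redundancy (Theorem~\ref{thm:redundancy}) and the comparison inequality (Theorem~\ref{thm:comparison}).
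Neither is used in the proof of Theorem~\ref{thm:intro}.

\paragraph{Organization.}
Section~\ref{sec:width} relates the regret to the Gaussian width.
The metric characterizations are stated in Section~\ref{sec:statements} and proved in Section~\ref{sec:proofs}.
The whole proof of the main theorem consists of Sections~\ref{sec:width} and~\ref{sec:covering}--\ref{sec:upper}.
Section~\ref{sec:comparison} treats the comparison inequality, and the appendix contains a second proof of McMullen's inequality.

\paragraph{Related work.}
The characterization of~\cite{Mou} has since been used to estimate individual intrinsic volumes~\cite{Mou26}, and related questions on the Gaussian width are studied in~\cite{PZ}.
The closest alternative to our lower bound is due to Dospolova, Germanskov and Zaporozhets~\cite[Theorem~B]{DGZ}, who bound covering numbers in terms of the Wills functional.
Their route goes through Mourtada's comparison inequality and an estimate for the regular simplex.
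Ours uses no Gaussian comparison and no lower bound on Gaussian maxima.

The idea behind~\eqref{eq:key} is classical in coding theory.
It is the ``umbrella'' argument of Lov\'asz~\cite{Lov}, which Dalai~\cite{Dal} extended to nearly orthogonal vectors and related to the cut-off rate of a channel.
A related lower bound on mutual information is due to Haussler and Opper~\cite{HO}, and it is noted in~\cite[Section~8.3]{Mou} that it could replace the tail estimates used there.
Our contribution is to apply the umbrella argument directly to the envelope of the model, at a radius for which one computation covers all regimes.

The inequality $\mmr(A)\leq w(A)$ goes back to Tsirel'son~\cite{Tsi}, McMullen~\cite{McM} and Vitale~\cite{Vit96}.
Other proofs appear in~\cite{Vit99,Bor,AHY,Mou}, and it is also a case of Maurey's infimum-convolution inequality~\cite{Mau}.
The semigroup argument we use is of a standard kind, close to Borell's approach~\cite{Bor} and to the Hamilton--Jacobi method of~\cite{BGL}.
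We claim no novelty for the technique, and include the proof so that nothing is taken for granted.

\paragraph{Notation.}
The norm $\norm\cdot$ is Euclidean, $X$ is a standard Gaussian vector in the ambient space, and integrals are with respect to Lebesgue measure.
All sets are nonempty, and the quantities attached to them may be infinite.
Section and theorem numbers in~\cite{Mou} refer to its arXiv version.

\section{Minimax regret, Wills functional and Gaussian width}
\label{sec:width}

In this section, we recall the integral form of the regret and bound it on both sides in terms of the Gaussian width.

\subsection{Basic properties}

A positive function $F$ satisfies $F\leq e^Cq$ for some probability density $q$ if and only if $\int F\leq e^C$.
Taking $F=\sup_{\theta\in A}p_\theta$ gives Shtarkov's formula~\cite{Sht}:
\begin{equation}
  \label{eq:shtarkov}
  \mmr(A)=\log S(A)\, ,\qquad
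  S(A)=\int_{\R^n}\sup_{\theta\in A}p_\theta
  =\E\exp\sup_{\theta\in A}\Big\{\innerp\theta X-\frac{\norm\theta^2}2\Big\}\, .
\end{equation}
The second expression for $S(A)$ comes from factoring out $p_0$.
The Wills functional, in the normalization of~\cite{Mou}, is $W(A)=S(\sqrt{2\pi}A)$.

It is clear from~\eqref{eq:shtarkov} that $S\geq1$, that $S$ is nondecreasing for inclusion, and that $S(A\cup B)\leq S(A)+S(B)$.
Both $S$ and $w$ are invariant under rigid motions.
Finally, monotone convergence along a dense sequence in $A$ shows that $S(A)$ is the supremum of $S(A')$ over finite $A'\subset A$.

\subsection{Connection with Gaussian width}

The next two bounds are known.
The first is from~\cite{AHY}, and the second is McMullen's inequality.

\begin{proposition}
\label{prop:width}
For every $A\subset\R^n$ and $r\geq0$,
\[
  w_A(r)-\frac{r^2}2\leq\mmr(A)\leq w(A)\, .
\]
\end{proposition}

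\begin{proof}
For the first inequality, fix a point of $A$ and translate it to the origin.
Restrict the last supremum in~\eqref{eq:shtarkov} to $\norm\theta\leq r$.
Jensen's inequality then gives $\mmr(A)\geq w(A\cap B(0,r))-r^2/2$.

For the second, we may assume that $A$ is finite.
Let $P_sg(x)=\E\, g(x+\sqrt sX)$ be the heat semigroup, so that $\partial_sP_s=\frac12\Delta P_s$.
For $t\in[0,1]$, define
\[
  f_t(x)=\max_{\theta\in A}\Big\{\innerp\theta x-\frac{t\norm\theta^2}2\Big\}\, ,\qquad
  u_t=P_{1-t}f_t\, ,\qquad
  \Phi(t)=P_t(e^{u_t})(0)\, .
\]
Then $\Phi(0)=e^{w(A)}$ and $\Phi(1)=S(A)$, so it is enough to show that $\Phi$ is nonincreasing.

For $x$ outside finitely many hyperplanes, the maximum defining $f_t(x)$ is attained at a single point.
At such $x$, this point is $\nabla f_t(x)$, and $\partial_tf_t=-\frac12\norm{\nabla f_t}^2$.
For $0<t<1$, Jensen's inequality therefore yields
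\[
  \partial_tu_t+\tfrac12\Delta u_t
  =-\tfrac12P_{1-t}\big(\norm{\nabla f_t}^2\big)
  \leq-\tfrac12\norm{P_{1-t}\nabla f_t}^2
  =-\tfrac12\norm{\nabla u_t}^2\, ,
\]
and hence
\[
  \Phi'(t)=P_t\Big[e^{u_t}\Big(\partial_tu_t+\tfrac12\Delta u_t+\tfrac12\norm{\nabla u_t}^2\Big)\Big](0)\leq0\, .
\]
These differentiations are legitimate because $f$ is Lipschitz in $(t,x)$.
Indeed, $u$ is then continuous on $[0,1]\times\R^n$ with at most linear growth, and $\partial_tu$, $\nabla u$, $\nabla^2u$ are continuous and bounded for $t$ in compact subsets of $(0,1)$.
In particular, $\Phi$ is also continuous on $[0,1]$.
\end{proof}

\section{Metric characterization}
\label{sec:statements}

We now state the results in full.
Following~\cite{Mou}, define the two fixed points
\[
  r_*(A)=\sup\big\{r\geq0:w_A(r)\geq r^2\big\}\, ,\qquad
  \wt r(A)=\sup\big\{r\geq0:\log N(A,r)\geq r^2\big\}\, .
\]

\subsection{Metric characterization of the minimax regret}

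\begin{theorem}[Minimax regret]
\label{thm:regret}
For every $A\subset\R^n$,
\begin{equation}
  \label{eq:fixed}
  \max\Big(\frac{r_*(A)^2}2,\frac{\wt r(A)^2}{24}\Big)
  \leq\mmr(A)\leq2\max\big(r_*(A)^2,\wt r(A)^2\big)\, ,
\end{equation}
and
\begin{equation}
  \label{eq:sum}
  \frac1{15}\inf_{r>0}\big\{w_A(r)+\log N(A,r)\big\}
  \leq\mmr(A)\leq
  \inf_{r>0}\big\{w_A(r)+\log N(A,r)\big\}\, .
\end{equation}
\end{theorem}

This is~\cite[Theorem~4.2]{Mou}, with $300$ and $600$ replaced by $24$ and $15$.
When $A$ is a convex body, Hadwiger's formula~\cite{Had} identifies $S(A)$ with the sum of the intrinsic volumes of $A/\sqrt{2\pi}$, so~\eqref{eq:sum} also estimates the logarithm of that sum within a factor $15$.

\subsection{Statistical setting: the minimax redundancy}

If the data are drawn from some $p_\theta$ with $\theta\in A$, the counterpart of the regret is the \emph{minimax redundancy}
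\[
  \mred(A)=\inf_q\sup_{\theta\in A}\kl(p_\theta,q)\, ,\qquad \kl(p,q)=\int p\log(p/q)\, .
\]
The same argument gives~\cite[Theorem~4.3]{Mou}, with $300$ and $600$ replaced by $24$ and $26$.

\begin{theorem}[Minimax redundancy]
\label{thm:redundancy}
For every $A\subset\R^n$, one has $\wt r(A)^2/24\leq\mred(A)\leq2\,\wt r(A)^2$, and
\[
  \frac1{26}\inf_{r>0}\big\{\log N(A,r)+r^2\big\}
  \leq\mred(A)\leq\inf_{r>0}\big\{\log N(A,r)+r^2\big\}\, .
\]
\end{theorem}

\section{Proof of Theorems~\ref{thm:regret} and~\ref{thm:redundancy}}
\label{sec:proofs}

\subsection{Covering numbers and envelopes}
\label{sec:covering}

The following lemma is the core of the proof.
For the regret, it will be applied to $F=\sup_{\theta\in A}p_\theta$.

\begin{lemma}
\label{lem:cover}
Let $r>0$ and $M=e^{r^2/24}$.
Suppose that a measurable function $F\geq0$ satisfies $\int F\leq M$, and $\int\sqrt{Fp_\theta}\geq1$ for all $\theta\in A$.
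Then $\log N(A,r)\leq r^2/12$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_N\in A$ have pairwise distances greater than $r$.
Completing the square gives $\int\sqrt{p_{\theta_i}p_{\theta_j}}=e^{-\norm{\theta_i-\theta_j}^2/8}$, which is at most $M^{-3}$ for $i\neq j$.
By the Cauchy--Schwarz inequality,
\[
  N^2\leq\bigg(\int\sqrt F\,\sum_{i=1}^N\sqrt{p_{\theta_i}}\bigg)^2
  \leq M\sum_{i,j=1}^N\int\sqrt{p_{\theta_i}p_{\theta_j}}
  \leq MN\Big(1+\frac{N-1}{M^3}\Big)\, .
\]
This rearranges to $(N-1)(1-M^{-2})\leq M-1$.
Dividing by $M-1>0$, we get $(N-1)(M+1)\leq M^2$.
Thus either $N=1$ or $N\leq2(N-1)\leq M^2$, and $N\leq M^2$ in both cases.
If the family has the largest possible size, the balls $B(\theta_i,r)$ cover $A$.
Hence $N(A,r)\leq M^2=e^{r^2/12}$.
\end{proof}

\subsection{Lower bound on the regret}
\label{sec:lower}

Write $R=\mmr(A)$, which we may assume finite.
The envelope $F=\sup_{\theta\in A}p_\theta$ has integral $e^R$, and $\int\sqrt{Fp_\theta}\geq\int p_\theta=1$ for $\theta\in A$.
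Proposition~\ref{prop:width} and Lemma~\ref{lem:cover} therefore give
\[
  w_A(r)\leq R+\frac{r^2}2\quad\text{for all }r\geq0\, ,\qquad\quad
  \log N(A,r)\leq\frac{r^2}{12}\quad\text{whenever }r^2>24R\, .
\]
The first bound shows that $r_*(A)^2\leq2R$, and the second that $\wt r(A)^2\leq24R$.
Adding them and letting $r^2$ decrease to $24R$, we obtain
\[
  \inf_{r>0}\big\{w_A(r)+\log N(A,r)\big\}\leq R+12R+2R=15R\, .
\]
This proves the lower bounds in~\eqref{eq:fixed} and~\eqref{eq:sum}.

\subsection{Upper bound on the regret}
\label{sec:upper}

Let $r>0$ be such that $N=N(A,r)$ is finite, and cover $A$ by balls $B(\theta_i,r)$ with $\theta_1,\dots,\theta_N\in A$.
By Proposition~\ref{prop:width},
\[
  S(A)\leq\sum_{i=1}^NS\big(A\cap B(\theta_i,r)\big)\leq Ne^{w_A(r)}\, ,
\]
which is the upper bound in~\eqref{eq:sum}.
If $r>\max(r_*(A),\wt r(A))$, then $w_A(r)$ and $\log N(A,r)$ are both less than $r^2$, so $\mmr(A)\leq2r^2$.
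This gives the upper bound in~\eqref{eq:fixed}, and Theorem~\ref{thm:regret} is proved.\qed

\begin{remark}[Sudakov minoration]
Sudakov's inequality was not used above, and in fact follows.
If $\lambda>24\,w(A)/r^2$, then $(\lambda r)^2>24\,w(\lambda A)\geq24\,\mmr(\lambda A)$.
Hence $\log N(A,r)=\log N(\lambda A,\lambda r)\leq\lambda^2r^2/12$.
Optimizing over $\lambda$ gives $r\sqrt{\log N(A,r)}\leq\sqrt{48}\,w(A)$.
\end{remark}

\subsection{Bounds on the redundancy}

Suppose that $r^2>24\,\mred(A)$, and let $M=e^{r^2/24}$.
There is a density $q$ with $\kl(p_\theta,q)\leq\log M$ for all $\theta\in A$.
By Jensen's inequality,
\[
  \int\sqrt{qp_\theta}=\int p_\theta\exp\Big(-\frac12\log\frac{p_\theta}q\Big)\geq e^{-\kl(p_\theta,q)/2}\geq M^{-1/2}\, .
\]
Lemma~\ref{lem:cover} applies with $F=Mq$ and gives $\log N(A,r)\leq r^2/12$.
Thus $\wt r(A)^2\leq24\,\mred(A)$, and letting $r^2$ decrease to $24\,\mred(A)$ shows that $\inf_{r>0}\{\log N(A,r)+r^2\}\leq26\,\mred(A)$.

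The upper bounds come from the mixture argument of Yang and Barron~\cite{YB}.
Let $q$ be the average of the $p_{\theta_i}$ over the centers of a cover by $N=N(A,r)$ balls.
Since $q\geq p_{\theta_i}/N$ for each $i$, every $\theta\in A$ satisfies
\[
  \kl(p_\theta,q)\leq\log N+\min_i\tfrac12\norm{\theta-\theta_i}^2\leq\log N(A,r)+r^2\, .
\]
The right-hand side is less than $2r^2$ when $r>\wt r(A)$.
This proves Theorem~\ref{thm:redundancy}.\qed

\section{Comparison theorem for the Wills functional}
\label{sec:comparison}

We close with~\cite[Theorem~4.1]{Mou}, originally proved by smoothing, Gaussian interpolation and integration by parts.
By Fubini's theorem, $S$ is unchanged when zero coordinates are appended.
It is therefore well defined on finite subsets of $\ell^2$, and is extended to all subsets by taking the supremum over finite ones.

\begin{theorem}[Comparison inequality]
\label{thm:comparison}
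Let $A,B\subset\ell^2$.
If $B$ is the image of $A$ under a $1$-Lipschitz map, then $\mmr(B)\leq\mmr(A)$.
\end{theorem}

The proof below involves no differentiation.
Its two ingredients, Voronoi cells and a rotation in doubled dimension, come from work on the Kneser--Poulsen conjecture; see Csik\'os~\cite{Csi} and Bezdek and Connelly~\cite{BC}.
The following lemma takes the place of Csik\'os's formula for the derivative of the volume.

\begin{lemma}
\label{lem:voronoi}
Let $a_1,\dots,a_N,b_1,\dots,b_N\in\R^d$, with the $b_i$ distinct.
If $\innerp{a_j-a_i}{b_j-b_i}\geq\norm{b_j-b_i}^2$ for all $i,j$, then $S(\{b_1,\dots,b_N\})\leq S(\{a_1,\dots,a_N\})$.
\end{lemma}

\begin{proof}
The open Voronoi cell of $b_i$ is $b_i+C_i$, where
\[
  C_i=\big\{z:\innerp z{b_j-b_i}<\tfrac12\norm{b_j-b_i}^2\text{ for all }j\neq i\big\}\, .
\]
If $z\in C_i$ and $z'\in C_j$ with $i\neq j$, then $\innerp{z-z'}{b_j-b_i}<\norm{b_j-b_i}^2\leq\innerp{a_j-a_i}{b_j-b_i}$, so $a_i+z\neq a_j+z'$.
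The translated cells $a_i+C_i$ are thus disjoint, and
\[
  \int\max_ip_{b_i}=\sum_i\int_{b_i+C_i}p_{b_i}=\sum_i\int_{a_i+C_i}p_{a_i}\leq\int\max_ip_{a_i}\, .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Take a finite subset of $B$ and choose one preimage of each of its points.
This reduces the problem to $A=\{a_1,\dots,a_N\}$ and $B=\{b_1,\dots,b_N\}$ in $\R^n$, with $0<\norm{b_j-b_i}\leq\norm{a_j-a_i}$ for $i\neq j$.
Let $m\geq2$ and $\delta=\pi/(2m)$.
For $0\leq k\leq m$, define distinct points
\[
  x_i^k=(\cos\delta)^k\,\big(a_i\cos k\delta,\ b_i\sin k\delta\big)\in\R^{2n}\, ,\qquad 1\leq i\leq N\, .
\]
For $1\leq k\leq m$ and $\beta=k\delta$, expanding $\cos(\beta-\delta)$ and $\sin(\beta-\delta)$ gives
\begin{multline*}
  \innerp{x_j^{k-1}-x_i^{k-1}}{x_j^k-x_i^k}-\norm{x_j^k-x_i^k}^2\\
  =(\cos\delta)^{2k-1}\sin\delta\,\sin\beta\,\cos\beta\,\big(\norm{a_j-a_i}^2-\norm{b_j-b_i}^2\big)\geq0\, .
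\end{multline*}
Applying Lemma~\ref{lem:voronoi} at each of the $m$ steps, we get $S((\cos\delta)^mB)\leq S(A)$.
As $m\to\infty$ one has $(\cos\delta)^m\to1$, and Fatou's lemma yields $S(B)\leq S(A)$.
\end{proof}

\appendix

\section{McMullen's inequality from Gaussian concentration}

The heat-flow computation in Proposition~\ref{prop:width} can be skipped if one admits the Gaussian concentration inequality~\cite[Theorem~5.5]{BLM}: for $L$-Lipschitz $g$, one has $\E\, e^{g(X)}\leq e^{\E g(X)+L^2/2}$.
Vitale~\cite{Vit96} deduced concentration of Gaussian suprema from McMullen's inequality.
The converse follows by lifting $A$ to a large sphere.

\begin{proof}[Second proof that $\mmr(A)\leq w(A)$]
Let $A$ be finite and $L\geq\max_{\theta\in A}\norm\theta$.
Set
\[
  A_L=\Big\{\big(\theta,\sqrt{L^2-\norm\theta^2}\,\big):\theta\in A\Big\}\subset\R^{n+1}\, .
\]
Moving the supremum in~\eqref{eq:shtarkov} outside the integral over the last coordinate shows that $S(A)\leq S(A_L)$.
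All points of $A_L$ have norm $L$, so concentration gives
\[
  S(A_L)=e^{-L^2/2}\,\E\exp\max_{\vartheta\in A_L}\innerp\vartheta X\leq e^{w(A_L)}\, .
\]
As $L\to\infty$, the finite set $A_L-(0,L)$ converges to $A\times\{0\}$, and therefore $w(A_L)\to w(A)$.
\end{proof}

\end{document}
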